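\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{RHP}{RHP}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On a short proof of the long-time asymptotics of the modified Camassa-Holm equation in space-time solitonic regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Fan on the long-time behavior of the modified Camassa-Holm (mCH) equation
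\begin{align*}
&m_t+\big(m(u^2-u_x^2)\big)_x+\kappa u_x=0,\quad m=u-u_{xx},\\
&u(x,0)=u_0(x),
\end{align*}
for generic $u_0\in H^{4,2}(\R)$, with $\kappa>0$ normalized to $2$. The maximum principle bounds the solution of the associated Riemann-Hilbert (RH) problem uniformly in space and time. Its expansion then follows from Cauchy's formula, one integration by parts and the parabolic cylinder model. No $\bar\partial$-problem or small-norm RH problem is needed, and no singular integral operator is inverted. In terms of the reciprocal coordinate $y$, the solution is a modulated multi-soliton up to $\cO(t^{-1})$ when $y/t\in(-\infty,-1/4)\cup(2,\infty)$. When $y/t\in(-1/4,2)$ there is an explicit additional term of order $t^{-1/2}$, and the error is $\cO(t^{-3/4})$.
\end{abstract}

\tableofcontents

\section{Introduction}

The inverse scattering transform, which goes back to Gardner, Greene, Kruskal and Miura \cite{GGKM}, reduces the Cauchy problem for an integrable equation to a Riemann-Hilbert (RH) problem. As a rule this problem has no closed solution unless the reflection coefficient vanishes, and one asks instead for its behavior at large times. Zakharov and Manakov \cite{ZM} found the leading term for the NLS equation, and Its \cite{Its} traced it to a model problem solved by parabolic cylinder functions. Deift and Zhou \cite{DZ93,DZ03} built from this a rigorous and general method, nonlinear steepest descent.

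Two later variants are suited to data of finite smoothness. The $\bar\partial$ method of McLaughlin and Miller \cite{MM} was adapted to dispersive equations in \cite{DMM} and to solitons in \cite{CJ,BJM}. It extends the jump off the real line non-analytically, and then solves a small-norm RH problem and a $\bar\partial$ integral equation. The real-variable method of Varzugin \cite{Var} and Do \cite{Do} stays on the line for most of the argument, but carries bounds for the inverse of a singular integral operator through a chain of reductions.

This paper concerns the modified Camassa-Holm (mCH) equation \cite{Fokas,Fuchs,OR,Qiao}
\begin{align}
&m_t+\big(m(u^2-u_x^2)\big)_x+\kappa u_x=0,\quad m=u-u_{xx},\label{mch}\\
&u(x,0)=u_0(x),\quad x\in\R,\ t>0,
\end{align}
with $u$ real and $\kappa>0$. After rescaling $t$ and $u$ we may take $\kappa=2$. Xu and Fan \cite{XF} formulated its RH problem in a new space variable $y$, following an idea of Boutet de Monvel and Shepelsky \cite{BS}, and gave the asymptotics in the absence of solitons. For a nonzero background see \cite{BKS,XYZ}. Yang and Fan \cite{YF} treated (\ref{mch}) with solitons by the $\bar\partial$ method. With $\xi=y/t$ and a small $\rho>0$, their main theorem states that
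\begin{align}
u&=u^r+\cO(t^{-1+2\rho}), &&\xi\in(-\infty,-1/4)\cup(2,\infty),\label{i1}\\
u&=u^r+f_{11}t^{-1/2}+\cO(t^{-3/4}), &&\xi\in(-1/4,2),\label{i2}
\end{align}
where $u^r$ is a multi-soliton with modified norming constants. It also gives matching expansions of $x(y,t)$.

We prove this result for generic data in $H^{4,2}(\R)$, which include generic Schwartz data, and with $\cO(t^{-1})$ in (\ref{i1}); see Theorem \ref{main} in Section \ref{sec9}. A sign and the explicit coefficients printed in \cite{YF} need correction, as explained in Remark \ref{compare}. The proof rests on two observations.
\begin{itemize}
\item The jump matrix $V$ is Hermitian, so the solution $M$ of the RH problem satisfies $M_+^*M_+=V$. By the maximum principle, $M$ is bounded away from its poles, uniformly in $(y,t)$.
\item After the usual conjugation, the difference $M_+-M_-$ is a sum of two oscillatory terms. In each of them the unknown $M$ appears only as a bounded factor, analytic on the side where the exponential decays. Such a factor does not affect the stationary phase bounds (Lemma \ref{osc}).
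\end{itemize}
Cauchy's formula for $M$ can therefore be estimated as it stands, and does not have to be solved as an integral equation. This removes the $\bar\partial$ extensions and the $\bar\partial$-problem, both small-norm problems, and the operator estimates separating the stationary points in \cite{YF}. One argument covers all four regions of $\xi$.

Several ingredients are standard, and we derive them only to keep the paper self-contained. The RH formulation is that of \cite{XF}. The scalar conjugation and the triangular factorizations come from \cite{DZ93,DKKZ}, the comparison with a modulated multi-soliton from \cite{BJM,YF}, and the local model from \cite{Its,DZ93}. The product $M(z)M(\bar z)^*$ is the one in Zhou's vanishing lemma \cite{Zhou89}. A priori $L^p$ estimates for RH problems have been used in \cite{DZ02,Pio}. The closest relatives of Lemma \ref{osc} are the bounds for Hardy projections of oscillatory functions in \cite{Var,DZ03,Do,DG}; Do and Gressman \cite{DG} also take the distance to the complex critical points as the local scale. What we add is the combination of such an estimate with the pointwise bound on $M$, and the residue identity (\ref{trick}) that finds the coefficient of $t^{-1/2}$.

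The plan is the following. Section \ref{sec2} sets up the RH problem and proves the uniform bound. Section \ref{sec3} shows that the reflection coefficient lies in $H^{1,1}(\R)$. In Section \ref{sec4} we conjugate the RH problem, and in Section \ref{sec5} we prove the oscillatory estimate. Sections \ref{sec6} and \ref{sec7} construct the soliton matrix and the local model. Section \ref{sec8} expands the error function, and Section \ref{sec9} deduces the theorem.

\section{The spectral problem and the RH problem}\label{sec2}

\subsection{Notation}

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $e_1,e_2$ for the unit column vectors, and $e_{12},e_{21}$ for the off-diagonal matrix units. The matrix norm is $|A|=(\tr A^*A)^{1/2}$, so $|A^{-1}|=|A|$ when $\det A=1$. With $\langle x\rangle=(1+x^2)^{1/2}$,
\[
H^{k,l}(\R)=\{f:\ \langle x\rangle^l f^{(j)}\in L^2(\R),\ 0\le j\le k\},\qquad H^1=H^{1,0}.
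\]
The boundary values of $G$ on $\R$ from $\C^\pm$ are $G_\pm$, and $[G]=G_+-G_-$. From Section \ref{sec4} on, the constants in $\lesssim$ and $\cO$ do not depend on $t$.

By a solution we mean a real $u\in C([0,\infty);H^{4,2}(\R))$ satisfying (\ref{mch}). As in \cite{YF}, the solution is taken as given. For wave breaking and global existence see \cite{GLOQ,YFL}.

\subsection{Spectral analysis of the Lax pair}

Put $\omega=\frac12(z-z^{-1})$, $k=i\omega$ and $\lambda=\frac12(z+z^{-1})$, so that $k^2+\lambda^2=1$. Equation (\ref{mch}) is the compatibility condition of $\Phi_x=X\Phi$, $\Phi_t=Y\Phi$, where
\begin{equation}\label{lax}
X=-\frac k2\sigma_3+\frac{i\lambda m}{2}\sigma_2,\qquad
Y=\frac{k}{\lambda^2}\sigma_3-\frac{iu}{\lambda}\sigma_2+\frac{ku_x}{\lambda}\sigma_1-(u^2-u_x^2)X .
\end{equation}
The function $q=\sqrt{1+m^2}$ satisfies $q_t+((u^2-u_x^2)q)_x=0$, so $c=\int_\R(q-1)\,dx$ is conserved. Define
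\begin{equation}\label{theta}
y=x-\int_x^\infty(q-1)\,dx',\qquad \xi=\frac yt,\qquad
\theta(z)=-\frac{\omega}{2}\Big(\xi-\frac{2}{1+\omega^2}\Big).
\end{equation}
Then $y_x=q$, $0\le x-y\le c$ and $it\theta=-ky/2+kt/\lambda^2$.

Let $\alpha=\arctan m$ and $F=e^{-i\alpha\sigma_1/2}$. The substitution $\Phi=F\mu e^{it\theta\sigma_3}$ turns the $x$-equation into
\begin{equation}\label{mu}
\mu_y=-\frac k2[\sigma_3,\mu]+U\mu,\qquad U=U_0+z^{-1}U_1,
\end{equation}
with
\[
U_0=\tfrac i2\alpha_y\sigma_1,\qquad U_1=\tfrac i2\sin\alpha\,(\sigma_2\cos\alpha-\sigma_3\sin\alpha).
\]
Both matrices are integrable in $y$. Volterra iteration gives solutions $\mu_\pm$ with $\mu_\pm\to I$ as $y\to\pm\infty$, and we call the corresponding solutions of the $x$-equation $\Phi_\pm$. For real $z\neq0$ they lie in $SU(2)$, because $U$ is traceless and skew-Hermitian.

Since $\re k<0$ in $\C^+$, the columns $\mu_-e_1$ and $\mu_+e_2$ are analytic in $\C^+$ and continuous in $\overline{\C^+}\setminus\{0\}$. As $z\to\infty$ they tend to $e_1$ and $e_2$, by the Riemann-Lebesgue lemma and the fact that $U_0$ is off-diagonal. The $\Phi_\pm$ inherit from $X$ the symmetries
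\begin{equation}\label{sym}
\Phi_\pm(-1/z)=\sigma_3\Phi_\pm(z)\sigma_3,\qquad \Phi_\pm(-\bar z)=\sigma_3\overline{\Phi_\pm(z)}\sigma_3 .
\end{equation}
The first of these shows that the two columns are also continuous at $z=0$.

For $z\ne0,i$ the Jost columns solve the $t$-equation as well. Indeed, each column at $t=0$ extends to a joint solution of the Lax pair. As $x\to\pm\infty$ we have $Y\to k\lambda^{-2}\sigma_3$ and $F\to I$ locally uniformly in $t$, while $x-y$ tends to $0$ or $c$. So the joint solution has the Jost normalization at every time. It follows that
\[
S=\Phi_+^{-1}\Phi_-=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad z\in\R\setminus\{0\},
\]
depends only on $z$. Here $|a|^2+|b|^2=1$. The function $a=\det(\mu_-e_1,\mu_+e_2)$ is analytic in $\C^+$ and continuous up to $\R$, with $a(0)=a(\infty)=1$.

\begin{Assumption}\label{generic}
The data $u_0\in H^{4,2}(\R)$ are generic: $a$ does not vanish on $\R$, and its zeros $\zeta_n$, $n\in\mathcal N$, in $\C^+$ are simple and finite in number.
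\end{Assumption}

The reflection coefficient $r=b/a$ is then continuous on $\R$ and vanishes at $0$ and $\infty$. By (\ref{sym}),
\begin{equation}\label{symr}
a(-1/z)=a(z)=\overline{a(-\bar z)},\qquad r(-1/s)=-r(s)=\overline{r(-s)} .
\end{equation}
At $\zeta_n$ we have $\Phi_-e_1=b_n\Phi_+e_2$ with a constant $b_n\ne0$. We put $C_n=b_n/a'(\zeta_n)$ and $\mathcal Z=\{\zeta_n,\bar\zeta_n\}_{n\in\mathcal N}$.

\subsection{The RH problem and a uniform bound}

\begin{RHP}\label{rhp}
Given the data $\{r,\{\zeta_n,C_n\}_{n\in\mathcal N}\}$, find a $2\times2$ matrix $M(z)=M(z;y,t)$ with these properties.

$\blacktriangleright$ Analyticity: $M$ is analytic in $\C\setminus(\R\cup\mathcal Z)$ and continuous up to $\R$ from each side.

$\blacktriangleright$ Jump condition: $M_+=M_-V$ on $\R$, where
\[
V=\begin{pmatrix}1+|r|^2&\bar re^{2it\theta}\\ re^{-2it\theta}&1\end{pmatrix}.
\]

$\blacktriangleright$ Asymptotic behavior: $M(z)\to I$ as $z\to\infty$.

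$\blacktriangleright$ Residue conditions: with $c_n=C_ne^{-2it\theta(\zeta_n)}$, the products
\begin{equation}\label{res}
M(z)\Big(I-\frac{c_ne_{21}}{z-\zeta_n}\Big)\quad\text{and}\quad M(z)\Big(I+\frac{\bar c_ne_{12}}{z-\bar\zeta_n}\Big)
\end{equation}
are analytic at $\zeta_n$ and at $\bar\zeta_n$, respectively.
\end{RHP}

\begin{Proposition}\label{recon}
Let $M=(\mu_-e_1/a,\ \mu_+e_2)$ in $\C^+$ and $M(z)=(M(\bar z)^*)^{-1}$ in $\C^-$. Then $M$ solves RHP \ref{rhp}, and $i\notin\mathcal Z$. The row vector $(\ell_1,\ell_2)=(1,1)M$ satisfies
\begin{equation}\label{rec}
u=-\frac{(\ell_1\ell_2)'(i)}{(\ell_1\ell_2)(i)},\qquad x=y+\ln\frac{\ell_1(i)}{\ell_2(i)},\qquad |\ell_1(i)\ell_2(i)|=1 .
\end{equation}
\end{Proposition}

\begin{proof}
On $\R$ we have $M_+=\mu_+(I+re^{-2it\theta}e_{21})$ with $\mu_+$ unitary. Hence $M_-^{-1}M_+=M_+^*M_+=V$. The other conditions follow from the previous subsection, once we know that $a(i)\neq0$.

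Near $z=i$ consider
\[
\mu^0=F\big(e^{k(x-y-c)/2}\mu_-e_1,\ e^{-k(x-y)/2}\mu_+e_2\big).
\]
It solves $\mu^0_x=-\frac k2[\sigma_3,\mu^0]+\frac i2\lambda m\sigma_2\mu^0$. Its first column tends to $e_1$ at $-\infty$, and its second tends to $e_2$ at $+\infty$. Since $k=-1+\cO((z-i)^2)$, $\lambda=(z-i)+\cO((z-i)^2)$ and $m=(1\pm\partial_x)(u\mp u_x)$, one Volterra iteration gives
\[
\mu^0=I-\frac{z-i}{2}\begin{pmatrix}0&u+u_x\\u-u_x&0\end{pmatrix}+\cO((z-i)^2).
\]
Now $a=e^{kc/2}\det\mu^0$. So $a(i)=e^{-c/2}$ and $M=F^{-1}\mu^0e^{(x-y)\sigma_3/2}+\cO((z-i)^2)$. As $(1,1)F^{-1}=e^{i\alpha/2}(1,1)$, this gives (\ref{rec}).
\end{proof}

The following bound takes the place of all resolvent estimates.

\begin{lemma}\label{bound}
Let $M$ solve RHP \ref{rhp} for any data with $r$ bounded. Then $\det M=1$, $M(z)M(\bar z)^*=I$, and
\[
|M(z)|=|M(\bar z)|\le\big(2+\|r\|_\infty^2\big)^{1/2}\prod_{n\in\mathcal N}\Big|\frac{z-\bar\zeta_n}{z-\zeta_n}\Big|,\qquad z\in\C^+ .
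\]
In particular $M$ and $M^{-1}$ are bounded outside any neighborhood of $\mathcal Z$, uniformly in $y$, $t$ and the $C_n$.
\end{lemma}

\begin{proof}
The functions $\det M$ and $M(z)M(\bar z)^*$ have no jump, because $\det V=1$ and $V^*=V$. They have no poles, because the triangular factors in (\ref{res}) have determinant one and cancel in $M(z)M(\bar z)^*$. By Liouville's theorem they equal $1$ and $I$. Hence $M_+^*M_+=M_-^{-1}M_+=V$, and $|M_+|^2=\tr V=2+|r|^2$. Now apply the maximum principle in $\C^+$ to $M(z)\prod_n\frac{z-\zeta_n}{z-\bar\zeta_n}$.
\end{proof}

\section{The reflection coefficient}\label{sec3}

Results of the next type are well known for the Zakharov-Shabat system \cite{Zhou98}. Here the Neumann series suffices.

\begin{Proposition}\label{pror}
Under Assumption \ref{generic}, $r\in H^{1,1}(\R)$.
\end{Proposition}

\begin{proof}
Take $t=0$ and $z$ real with $|z|\ge1$. Let $g=\langle y\rangle(|U_0|+|U_0'|+|U_1|+|U_1'|)$. Since $m\in H^{2,2}$, we have $\langle y\rangle g\in L^2$, so $g\in L^1\cap L^2$. By (\ref{mu}),
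\[
S=I+\sum_{n\ge1}\int_{y_1>\dots>y_n}\ \prod_{j=1}^n e^{ky_j\sigma_3/2}U(y_j)e^{-ky_j\sigma_3/2}\,dy_1\cdots dy_n .
\]
Each entry of the $n$th term is a sum of at most $4^n$ expressions $z^{-l}K(\omega)$, $0\le l\le n$, where
\[
K(\omega)=\int_{y_1>\dots>y_n}e^{i\omega(d_1y_1+\dots+d_ny_n)}\prod_{j=1}^n g_j(y_j)\,dy_1\cdots dy_n,\qquad d_j\in\{0,\pm1\},
\]
and each $g_j$ is an entry of $U_0$ or $U_1$. Any such integral with $|g_j|\le g$ satisfies $\|K\|_\infty\le\|g\|_1^n/n!$. For the entry $b$ we have $\sum d_j=-1$. Plancherel's theorem in a variable with $d_j\neq0$, and Minkowski's inequality in the others, then give
\[
\|K\|_2\le\sqrt{2\pi}\,\|g\|_2\|g\|_1^{n-1}/(n-1)!\,.
\]

Differentiation in $\omega$ produces at most $n$ integrals of the same form, each with one $g_j$ multiplied by $\pm iy$. When $\sum d_j=-1$, multiplication by $i\omega$ produces $n$ such integrals, each with one $g_j$ differentiated; to see this, translate all the variables together. After either operation, or both, the factors are still bounded by $g$.

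We have $\frac12\le d\omega/dz\le1$ and $|z|\le1+2|\omega|$. Summing over $n$, we find that on $|z|\ge1$ the derivative $a'$ is bounded and $zb,zb'\in L^2$. Hence $zr,zr'\in L^2(|z|\ge1)$. Finally $r$ is continuous, and (\ref{symr}) gives $\int_{|s|<1}|r'|^2ds=\int_{|s|>1}|sr'|^2ds$.
\end{proof}

\section{Conjugation of the RH problem}\label{sec4}

From now on $\xi\notin\{-1/4,2\}$ is fixed and $t$ is large. By (\ref{theta}),
\begin{equation}\label{dtheta}
\theta'(z)=\frac{1+z^{-2}}{4}\Big(\frac{2(1-\omega^2)}{(1+\omega^2)^2}-\xi\Big).
\end{equation}
The fraction in the bracket decreases from $2$ to $-1/4$ on $0\le\omega\le\sqrt3$, and then increases to $0$. Each real $\omega$ comes from two real $z$. So the real zeros $\xi_1,\dots,\xi_{n(\xi)}$ of $\theta'$ are simple, and
\[
n(\xi)=\begin{cases}0,&\xi<-1/4\ \text{ or }\ \xi>2,\\ 4,&0\le\xi<2,\\ 8,&-1/4<\xi<0 .\end{cases}
\]
Fix any $\delta_0>0$ and split $\mathcal N$ into
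\[
\nabla=\{n:\im\theta(\zeta_n)<-\delta_0\},\quad \Lambda=\{n:|\im\theta(\zeta_n)|\le\delta_0\},\quad \Delta=\{n:\im\theta(\zeta_n)>\delta_0\}.
\]
Let $I(\xi)=\{s\in\R:\theta'(s)>0\}$ and $\nu=-\frac1{2\pi}\ln(1+|r|^2)$. Write $\nu_j=\nu(\xi_j)$ and $\epsilon_j=\sgn\theta''(\xi_j)$. Define
\begin{equation}\label{T}
T(z)=\prod_{n\in\Delta}\frac{z-\zeta_n}{z-\bar\zeta_n}\ \exp\Big(-i\int_{I(\xi)}\frac{\nu(s)}{s-z}\,ds\Big).
\end{equation}

\begin{Proposition}\label{proT}
The function $T$ has the following properties.

(a) $T$ is continuous up to $\R\setminus\{\xi_j\}$ from each side. It satisfies $T_-=(1+|r|^2)T_+$ where $\theta'>0$, and $T_-=T_+$ where $\theta'<0$.

(b) With the principal power, the boundary values of $T(z)(\epsilon_j(\xi_j-z))^{-i\epsilon_j\nu_j}$ are in $H^1$ near $\xi_j$. They take a common value $T_j$ at $\xi_j$, and $|T_j|=1$.

(c) $T$ and $1/T$ are bounded outside any neighborhood of $\mathcal Z$, and $T(\infty)=1$.

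(d) $T(z)\overline{T(\bar z)}=1$ and $T(-1/z)=T(z)=\overline{T(-\bar z)}$. In particular $T(i)$ is real and nonzero.
\end{Proposition}

\begin{proof}
Part (d) follows from (\ref{T}) by substitution. Indeed $\nu$ is real, and by (\ref{symr}) and (\ref{theta}) the function $\nu$ and the sets $I(\xi)$ and $\{\zeta_n\}_{n\in\Delta}$ are invariant under $z\mapsto-\bar z$ and $z\mapsto-1/z$.

The Fourier transform shows that the Cauchy integral of a function $f\in H^1(\R)$ is continuous up to $\R$ from each side and vanishes at infinity. Its boundary values lie in $H^1$ and differ by $f$. Take smooth cutoffs $\psi_j$ with small disjoint supports, equal to $1$ near $\xi_j$. Then
\[
\nu\mathbf 1_{I(\xi)}=f+\sum_j\nu_j\psi_j\mathbf 1_{I(\xi)},\qquad f\in H^1(\R),\quad f(\xi_j)=0 .
\]
Near $\xi_j$, the sum contributes $i\epsilon_j\nu_j\ln(\epsilon_j(\xi_j-z))$ plus an analytic function to the exponent in (\ref{T}). Elsewhere its density is locally smooth. This gives (a), (b) and (c). The equality $|T_j|=1$ holds because $|T|=1$ where $\theta'<0$.
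\end{proof}

Set $N=MT^{\sigma_3}$. By (a), its jump matrix $T_-^{-\sigma_3}VT_+^{\sigma_3}$ factors as $(I+w_-)(I+w_+)$. Here $w_\pm=p_\pm W_\pm$, with
\begin{equation}\label{w}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc|cc}
 &p_+&W_+&p_-&W_-\\ \hline
\theta'<0& r& T^2e^{-2it\theta}e_{21}&\bar r&T^{-2}e^{2it\theta}e_{12}\\
\theta'>0& \bar r/(1+|r|^2)&T^{-2}e^{2it\theta}e_{12}& r/(1+|r|^2)&T^2e^{-2it\theta}e_{21}
\end{array}
\end{equation}
and $T$ is taken from $\C^\pm$ in $W_\pm$. Since $w_\pm^2=0$, the jump condition becomes
\begin{equation}\label{add}
N_+(I-w_+)=N_-(I+w_-),\qquad\text{that is,}\qquad [N]=N_+w_++N_-w_- .
\end{equation}

Let $\mathcal P$ be the finite set consisting of $\mathcal Z$ and of all zeros and poles of $\theta'$ in $\C$. Put
\[
h(s)=\tfrac1{50}\operatorname{dist}(s,\mathcal P),\qquad \Omega^\pm=\{s\pm iv:\ s\in\R,\ 0<v\le h(s)\}.
\]
The sets $\Omega^\pm$ lie at a positive distance from $\mathcal Z$. By (\ref{dtheta}), $\theta'$ is a polynomial of degree at most $8$ divided by $z^2(z^2+1)^3$. Comparing the linear factors one by one, we get
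\[
|\theta'(z)/\theta'(s)-1|\le(50/49)^{16}-1<\tfrac12\qquad\text{for }|z-s|\le h(s).
\]
Integration along a vertical segment gives $\pm\im\theta(s\pm iv)/\theta'(s)\ge v/2$. So $W_\pm$ continues analytically to $\Omega^\pm$, and there
\begin{equation}\label{decay}
|W_\pm(s\pm iv)|\lesssim e^{-t|\theta'(s)|v}.
\end{equation}

\section{An oscillatory integral estimate}\label{sec5}

Put $\gamma=1$ if $n(\xi)=0$, and $\gamma=3/4$ otherwise. For a scalar function $f$ that is locally absolutely continuous on $\R\setminus\{\xi_j\}$, let
\[
\|f\|_*=\|\langle s\rangle^2f\|_2+\|\langle s\rangle^2f'\|_2 .
\]
The derivative is taken away from the points $\xi_j$, so $f$ may jump there.

\begin{lemma}\label{osc}
Let $\|f\|_*<\infty$ and fix a sign. Let $G$ be analytic on $\Omega^\pm$ and continuous up to $\R\setminus\mathcal P$, with $|G(s\pm iv)|\le e^{-t|\theta'(s)|v}$. Then for $t\ge1$,
\begin{equation}\label{osceq}
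\Big|\int_\R fG\,ds\Big|\lesssim t^{-\gamma}\|f\|_*+t^{-1/2}\sum_{j}\big(|f(\xi_j-0)|+|f(\xi_j+0)|\big).
\end{equation}
It is enough that $G$ be given over an interval containing the support of $f$.
\end{lemma}

\begin{proof}
We take the upper sign; the lower one follows by reflection. Suppose first that $f$ is supported in $[-2R,2R]$, $R\ge1$. Integrating along the vertical segment, define
\[
\mathcal G(s)=\int_{s+ih(s)}^{s}G(z)\,dz,\qquad\text{so that}\qquad |\mathcal G|\le\min\Big(h,\frac1{t|\theta'|}\Big).
\]
This function is Lipschitz and vanishes on $\mathcal P\cap\R$, in particular at each $\xi_j$. Almost everywhere,
\[
G(s)=\mathcal G'(s)+(1+ih'(s))\,G(s+ih(s)).
\]
We integrate $f\mathcal G'$ by parts, which gives no boundary terms, and we use $|G(s+ih)|\le e^{-th|\theta'|}$. The result is
\begin{equation}\label{ibp}
\Big|\int_\R fG\,ds\Big|\le2\int_\R\frac{h|f'|+|f|}{1+th|\theta'|}\,ds .
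\end{equation}

Near $\xi_j$, both $h$ and $|\theta'|$ are comparable to $\sigma=|s-\xi_j|$, and $|f(s)|\le|f(\xi_j\pm0)|+\sigma^{1/2}\|f'\|_2$. By scaling,
\[
\int_0^\infty\frac{d\sigma}{1+t\sigma^2}\lesssim t^{-1/2},\qquad
\int_0^\infty\frac{\sigma^{1/2}\,d\sigma}{1+t\sigma^2}+\Big\|\frac{\sigma}{1+t\sigma^2}\Big\|_2\lesssim t^{-3/4}.
\]
So fixed small neighborhoods of the $\xi_j$ contribute at most the right side of (\ref{osceq}).

On the rest of the line we use $h\lesssim\langle s\rangle$. If $\xi\neq0$, then $\theta'$ has a double pole at $0$ and tends to $-\xi/4$ at infinity. Hence $h|\theta'|\gtrsim1$, and by the Cauchy-Schwarz inequality this part of (\ref{ibp}) is $\cO(t^{-1}\|f\|_*)$. If $\xi=0$, then $\theta'(0)=-2$ and $\theta'\sim-2s^{-2}$ at infinity. Hence $h|\theta'|\gtrsim\langle s\rangle^{-1}$, and this part is $\cO(t^{-1}R^{1/2}\|f\|_*)$.

A general $f$ is cut off smoothly between $|s|=R$ and $|s|=2R$. This increases $\|f\|_*$ by at most a fixed factor. It changes the integral by at most $\int_{|s|>R}|f|\lesssim R^{-3/2}\|f\|_*$. Let $R\to\infty$ if $\xi\ne0$, and take $R=t^{1/2}$ if $\xi=0$.
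\end{proof}

\section{The $\mathcal N(\Lambda)$-soliton solution}\label{sec6}

\begin{Proposition}\label{soliton}
RHP \ref{rhp} with the reflectionless data $\tilde{\mathcal D}=\{0,\{\zeta_n,C_nT(\zeta_n)^2\}_{n\in\Lambda}\}$ has a unique solution $M_\Lambda$. It is rational in $z$. Both $M_\Lambda$ and $M_\Lambda^{-1}$ are bounded outside any neighborhood of $\mathcal Z$, uniformly in $(y,t)$.
\end{Proposition}

\begin{proof}
Any solution has the form
\[
M_\Lambda=I+\sum_{n\in\Lambda}\Big(\frac{v_n}{z-\zeta_n},\ \frac{\tilde v_n}{z-\bar\zeta_n}\Big)
\]
with column vectors $v_n,\tilde v_n$, and (\ref{res}) is a square linear system for these vectors. A solution of the homogeneous system gives a rational matrix $M_0$ that satisfies (\ref{res}) and vanishes at infinity. As in Lemma \ref{bound}, $M_0(z)M_0(\bar z)^*$ is entire, hence zero. Taking $z$ real gives $M_0=0$. So the system is uniquely solvable. The bound is Lemma \ref{bound} with $r=0$.
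\end{proof}

Let $\mathcal N(\Lambda)=|\Lambda|$ and $(\ell_1^r,\ell_2^r)=(1,1)M_\Lambda$. As in \cite{XF,YF}, the $\mathcal N(\Lambda)$-soliton with data $\tilde{\mathcal D}$ is given in parametric form by the reconstruction formulas (\ref{rec}):
\begin{equation}\label{ur}
u^r(y,t)=-\frac{(\ell^r_1\ell^r_2)'(i)}{(\ell^r_1\ell^r_2)(i)},\qquad c_+^r(y,t)=\ln\frac{\ell_1^r(i)}{\ell_2^r(i)} .
\end{equation}
If $\Lambda=\emptyset$, then $M_\Lambda=I$ and $u^r=c_+^r=0$.

\section{A local model near the phase points for $\xi\in(-1/4,2)$}\label{sec7}

We use two classical facts about the entire parabolic cylinder function $D_a$ \cite[\S\S12.2, 12.9]{NIST}:
\begin{gather}
D_a(\zeta)=\zeta^ae^{-\zeta^2/4}\big(1+\cO(\zeta^{-2})\big),\qquad\zeta\to\infty,\ |\arg\zeta|\le\pi/2,\label{D1}\\
e^{i\pi a/2}D_a(-i\zeta)-e^{-i\pi a/2}D_a(i\zeta)=\frac{\sqrt{2\pi}}{i\,\Gamma(-a)}D_{-a-1}(\zeta).\label{D2}
\end{gather}

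\begin{lemma}\label{model}
Let $r_0\in\C$ and $\epsilon=\pm1$. Put $\nu_0=-\frac1{2\pi}\ln(1+|r_0|^2)$, $\tau(\eta)=(-\epsilon\eta)^{i\epsilon\nu_0}$ (principal power) and
\begin{equation}\label{beta}
\beta=\beta(r_0,\epsilon)=\frac{ir_0}{\sqrt{2\pi}}\,\Gamma(1+i\epsilon\nu_0)\,e^{\pi\nu_0/2-i\epsilon\pi/4}.
\end{equation}
There is a bounded matrix function $\Psi(\eta)$, analytic in $\C\setminus\R$ and continuous up to $\R$ from each side, such that $\det\Psi=1$ and
\begin{gather}
\Psi_+=\Psi_-\begin{pmatrix}1+|r_0|^2&\bar r_0e^{i\epsilon\eta^2/2}\\ r_0e^{-i\epsilon\eta^2/2}&1\end{pmatrix},\label{Psijump}\\
\Psi\tau^{\sigma_3}=I+\frac1\eta\begin{pmatrix}0&-\bar\beta\\ \beta&0\end{pmatrix}+\cO\big(|\eta|^{-2}+e^{-|\im\eta^2|/2}\big),\qquad|\eta|\ge1 .\label{Psiasy}
\end{gather}
All bounds depend only on $|r_0|$.
\end{lemma}

\begin{proof}
If $r_0=0$, take $\Psi=I$. If $\Psi$ works for $(\bar r_0,-1)$, then $\overline{\Psi(-\bar\eta)}$ works for $(r_0,1)$. So let $r_0\ne0$ and $\epsilon=-1$. From $|\Gamma(1+i\nu_0)|^2=\pi\nu_0/\sinh\pi\nu_0$ we get $|\beta|^2=-\nu_0$.

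Put $L_a^\varphi(\eta)=e^{ia\varphi}e^{\zeta^2/4}D_a(\zeta)$ with $\zeta=e^{-i\varphi}\eta$. Then (\ref{D1}) and (\ref{D2}) read
\begin{gather}
L_a^\varphi=\eta^a\big(1+\cO(\eta^{-2})\big),\qquad|\arg\eta-\varphi|\le\pi/2,\label{L1}\\
L_a^{\varphi+\pi/2}-L_a^{\varphi-\pi/2}=\frac{\sqrt{2\pi}\,e^{i(2a+1)\varphi}}{i\,\Gamma(-a)}\exp\big(-\tfrac12e^{-2i\varphi}\eta^2\big)L_{-a-1}^\varphi .\label{L2}
\end{gather}
Define
\[
\Psi_1^\varphi=\begin{pmatrix}L^\varphi_{i\nu_0}\\ \beta L^\varphi_{i\nu_0-1}\end{pmatrix},\quad
\Psi_2^\varphi=\begin{pmatrix}-\bar\beta L^\varphi_{-i\nu_0-1}\\ L^\varphi_{-i\nu_0}\end{pmatrix},\quad
\Psi=\begin{cases}(\Psi_1^{3\pi/4},\Psi_2^{\pi/4})&\text{in }\C^+,\\ (\Psi_1^{-\pi/4},\Psi_2^{-3\pi/4})&\text{in }\C^-.\end{cases}
\]
The jump (\ref{Psijump}) is equivalent to the two identities
\[
\Psi_1^{3\pi/4}-\Psi_1^{-\pi/4}=r_0e^{i\eta^2/2}\Psi_2^{\pi/4},\qquad
\Psi_2^{\pi/4}-\Psi_2^{-3\pi/4}=\bar r_0e^{-i\eta^2/2}\Psi_1^{-\pi/4}.
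\]
For $\varphi=\pi/4$, the constant in (\ref{L2}) equals $r_0/\beta$ when $a=i\nu_0-1$, and it equals $\nu_0r_0/\beta=-\bar\beta r_0$ when $a=i\nu_0$. This proves the first identity. The second follows from it, since $\overline{L_a^\varphi(\bar\eta)}=L_{\bar a}^{-\varphi}(\eta)$.

Each $L_a^\varphi$ in $\Psi$ has $\re a\in\{0,-1\}$ and is used only where $|\arg\eta-\varphi|\le3\pi/4$. Where $\pi/2\le\pm(\arg\eta-\varphi)\le3\pi/4$, formula (\ref{L2}) expresses it through $L_a^{\varphi\pm\pi}$ and $L_{-a-1}^{\varphi\pm\pi/2}$. Both are covered by (\ref{L1}) there, and the exponential factor has modulus $e^{-|\im\eta^2|/2}$. This gives (\ref{Psiasy}) and the boundedness of $\Psi$. Finally, $\det\Psi$ is entire and bounded, and it tends to $1$ along $\arg\eta=\pi/4$.
\end{proof}

Near $\xi_j$ define an analytic function $\phi$, real on $\R$, by
\[
\theta(z)-\theta(\xi_j)=\tfrac12\theta''(\xi_j)\phi(z)^2,\qquad\phi'(\xi_j)=1 .
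\]
Choose $\varrho>0$ so small that the discs $|z-\xi_j|<3\varrho$ are disjoint and meet $\mathcal P$ only at their centers, and that in them $\phi$ is univalent and Proposition \ref{proT}(b) holds. Put
\begin{equation}\label{Aj}
\begin{gathered}
r_j=r(\xi_j)\,T_j^2\,|2t\theta''(\xi_j)|^{-i\epsilon_j\nu_j}e^{-2it\theta(\xi_j)},\qquad\beta_j=\beta(r_j,\epsilon_j),\\
A_j=|2\theta''(\xi_j)|^{-1/2}\begin{pmatrix}0&-\bar\beta_j\\ \beta_j&0\end{pmatrix}.
\end{gathered}
\end{equation}
Note that $|r_j|=|r(\xi_j)|$. With $\Psi$ and $\tau$ belonging to $(r_j,\epsilon_j)$, define
\[
P(z)=\Psi(\eta)\tau(\eta)^{\sigma_3},\qquad\eta=|2t\theta''(\xi_j)|^{1/2}\phi(z).
\]

\begin{Proposition}\label{proP}
The matrices $P$ and $P^{-1}$ are bounded in the disc, uniformly in $t$. On the annulus $\mathcal A_j=\{\varrho\le|z-\xi_j|\le2\varrho\}$,
\begin{equation}\label{Pasy}
P^{-1}=I-t^{-1/2}A_j/\phi+B,\qquad\iint_{\mathcal A_j}|B|\lesssim t^{-1}.
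\end{equation}
On $[\xi_j-2\varrho,\xi_j+2\varrho]$,
\begin{equation}\label{NP}
[NP^{-1}]=\hat p_+N_+W_+P_+^{-1}+\hat p_-N_-W_-P_-^{-1},
\end{equation}
where the scalar functions $\hat p_\pm\in H^1$ do not depend on $t$ and vanish at $\xi_j$.
\end{Proposition}

\begin{proof}
We have $\epsilon_j\eta^2/2=2t(\theta-\theta(\xi_j))$ and $\det P=1$. So Lemma \ref{model} gives the boundedness, and the expansion with $|B|\lesssim t^{-1}+e^{-2t|\im\theta|}$. The area integral of this bound is $\cO(t^{-1})$, because $\theta'\ne0$ on $\mathcal A_j$.

Let $\tilde T=T_j(-\epsilon_j\phi)^{i\epsilon_j\nu_j}$. By (\ref{Psijump}) and the choice of $r_j$, the jump matrix of $P$ is that of $N$ with $(r,T)$ replaced by $(r(\xi_j),\tilde T)$. Hence $P_+(I-\tilde w_+)=P_-(I+\tilde w_-)$, where $\tilde w_\pm$ comes from (\ref{w}) by the same replacement. Multiply (\ref{add}) on the right by the inverse of this identity. Since $w_\pm\tilde w_\pm=0$, we obtain
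\[
[NP^{-1}]=N_+(w_+-\tilde w_+)P_+^{-1}+N_-(w_--\tilde w_-)P_-^{-1}.
\]
By Proposition \ref{proT}(b), the boundary values of $\tilde T/T$ and of its reciprocal are in $H^1$ and equal $1$ at $\xi_j$. As $r\in H^1$, it follows that $w_\pm-\tilde w_\pm=\hat p_\pm W_\pm$ with $\hat p_\pm$ as stated.
\end{proof}

\section{Analysis of the error function}\label{sec8}

Define
\begin{equation}\label{E}
E=NM_\Lambda^{-1},\qquad H(z)=\sum_{j=1}^{n(\xi)}\frac{M_\Lambda(\xi_j)A_jM_\Lambda(\xi_j)^{-1}}{z-\xi_j},
\end{equation}
so that $H=0$ when $n(\xi)=0$.

\begin{Proposition}\label{proE}
Uniformly in a fixed small disc about $z=i$,
\[
E(z)=I+t^{-1/2}H(z)+\cO(t^{-\gamma}).
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{bound} and Propositions \ref{proT} and \ref{soliton}, the matrices $N$, $M_\Lambda^{\pm1}$ and $E$ are bounded away from $\mathcal Z$, uniformly in $t$.

\emph{Step 1: Cauchy's formula.} For $n\in\Lambda$ the matrices $N$ and $M_\Lambda$ satisfy the same residue condition at $\zeta_n$, so $E$ is analytic there. At any other $\zeta_n$, one column of $N$ is analytic and the other has a simple pole, with residue
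\[
c_nT(\zeta_n)^2\,(Ne_2)(\zeta_n)\quad(n\in\nabla),\qquad c_n^{-1}T'(\zeta_n)^{-2}\,(Ne_1)(\zeta_n)\quad(n\in\Delta).
\]
The analytic column is uniformly bounded at $\zeta_n$, by the maximum principle on a small disc. So the residue of $E$ at $\zeta_n$ is $\cO(e^{-2\delta_0t})$. The same holds at $\bar\zeta_n$, since $\det E=1$ and $E(z)E(\bar z)^*=I$. Also $E(\infty)=I$ and $|[E]|\lesssim|r|\in L^1$. Hence, for non-real $z$ outside a fixed neighborhood of $\mathcal Z$,
\begin{equation}\label{cauchy}
E(z)=I+\frac1{2\pi i}\int_\R\frac{[E](s)}{s-z}\,ds+\cO(e^{-2\delta_0t}).
\end{equation}

\emph{Step 2: localization.} By (\ref{add}),
\[
[E]=p_+\,N_+W_+M_\Lambda^{-1}+p_-\,N_-W_-M_\Lambda^{-1}.
\]
By (\ref{decay}), Lemma \ref{osc} applies to a fixed multiple of $G=NW_\pm M_\Lambda^{-1}$. Take $f=\psi p_\pm$, where $\psi$ is Lipschitz with $|\psi|+|\psi'|\le K\langle s\rangle^{-1}$. Then $\|f\|_*\lesssim K$ by Proposition \ref{pror}, and so
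\begin{equation}\label{test}
\Big|\int_\R\psi\,[E]\,ds\Big|\lesssim Kt^{-\gamma}+t^{-1/2}\sum_j|\psi(\xi_j)| .
\end{equation}
For bounded $z$, the function $\psi=(s-z)^{-1}$ has $K\lesssim|\im z|^{-2}$. If $n(\xi)=0$, then (\ref{cauchy}) and (\ref{test}) finish the proof.

Now let $n(\xi)>0$. The same choice of $\psi$ gives $|E-I|\lesssim\min(1,t^{-1/2}|\im z|^{-2})$ on $\mathcal A_j$. Therefore
\begin{equation}\label{rough}
\iint_{\mathcal A_j}|E-I|\lesssim t^{-1/4}.
\end{equation}
Let $G$ be bounded and analytic off $\R$ in the disc about $\xi_j$, and continuous up to $\R\setminus\{\xi_j\}$ from each side. Define its averaged residue by
\begin{equation}\label{R}
\mathcal R_j(G)=\frac1\varrho\int_\varrho^{2\varrho}\Big(\frac1{2\pi i}\oint_{|z-\xi_j|=l}G\,dz\Big)dl=-\frac1{2\pi i}\int_\R\chi_j\,[G]\,ds .
\end{equation}
Here $\chi_j$ equals $1$ for $|s-\xi_j|\le\varrho$, vanishes for $|s-\xi_j|\ge2\varrho$, and is linear in between. The second equality is Cauchy's theorem on half-discs. The first expression shows that $|\mathcal R_j(G)|\lesssim\iint_{\mathcal A_j}|G|$.

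For $z$ near $i$, apply (\ref{test}) to $\psi=(s-z)^{-1}-\sum_j\chi_j(s)(\xi_j-z)^{-1}$, which vanishes at every $\xi_j$. With (\ref{cauchy}) this gives
\begin{equation}\label{poles}
E(z)=I+\sum_j\frac{\mathcal R_j(E)}{z-\xi_j}+\cO(t^{-3/4}).
\end{equation}

\emph{Step 3: the residues.} Put $Q=M_\Lambda P^{-1}M_\Lambda^{-1}$ near $\xi_j$. By linearity,
\begin{equation}\label{trick}
\mathcal R_j(E)=\mathcal R_j(EQ)-\mathcal R_j(Q-I)-\mathcal R_j\big((E-I)(Q-I)\big).
\end{equation}
For the first term we use the second form of (\ref{R}). Since $[EQ]=[NP^{-1}]M_\Lambda^{-1}$, formula (\ref{NP}) lets us apply Lemma \ref{osc} with $f=\chi_j\hat p_\pm$ and $G=NW_\pm P^{-1}M_\Lambda^{-1}$. As $f(\xi_j)=0$, we get $\mathcal R_j(EQ)=\cO(t^{-3/4})$.

For the other two terms we use the first form of (\ref{R}). By (\ref{Pasy}) and the residue theorem,
\[
\mathcal R_j(Q-I)=-t^{-1/2}M_\Lambda(\xi_j)A_jM_\Lambda(\xi_j)^{-1}+\cO(t^{-1}).
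\]
By (\ref{Pasy}), (\ref{rough}) and the boundedness of $E$,
\[
\big|\mathcal R_j\big((E-I)(Q-I)\big)\big|\lesssim t^{-1/2}\iint_{\mathcal A_j}|E-I|+\iint_{\mathcal A_j}|B|\lesssim t^{-3/4}.
\]
Inserting (\ref{trick}) into (\ref{poles}) completes the proof.
\end{proof}

\section{Asymptotic formulas for the mCH equation}\label{sec9}

Write $(g_1,g_2)=(1,1)HM_\Lambda$. Since $MT^{\sigma_3}=EM_\Lambda$, Proposition \ref{proE} gives, in a fixed disc about $i$,
\[
\ell_1T=\ell_1^r+t^{-1/2}g_1+\cO(t^{-\gamma}),\qquad \ell_2T^{-1}=\ell_2^r+t^{-1/2}g_2+\cO(t^{-\gamma}).
\]
All these functions are analytic and uniformly bounded there, and $|\ell_1(i)\ell_2(i)|=1$ by (\ref{rec}). So for large $t$ the functions $\ell_1^r$ and $\ell_2^r$ are bounded away from zero on a smaller fixed disc. On that disc,
\begin{align*}
\ell_1\ell_2&=\ell_1^r\ell_2^r\,\exp\Big(t^{-1/2}\Big(\frac{g_1}{\ell_1^r}+\frac{g_2}{\ell_2^r}\Big)+\cO(t^{-\gamma})\Big),\\
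T^2\,\frac{\ell_1}{\ell_2}&=\frac{\ell_1^r}{\ell_2^r}\,\exp\Big(t^{-1/2}\Big(\frac{g_1}{\ell_1^r}-\frac{g_2}{\ell_2^r}\Big)+\cO(t^{-\gamma})\Big).
\end{align*}
By Cauchy's estimate the error terms may be differentiated at $i$. Set
\begin{equation}\label{f}
f_{11}=-\Big(\frac{g_1}{\ell_1^r}+\frac{g_2}{\ell_2^r}\Big)'(i),\qquad f_{12}=\Big(\frac{g_1}{\ell_1^r}-\frac{g_2}{\ell_2^r}\Big)(i).
\end{equation}
Substituting the two expansions into (\ref{rec}) proves the main result.

\begin{theorem}\label{main}
Let $u$ be a solution of (\ref{mch}), $\kappa=2$, whose initial data $u_0\in H^{4,2}(\R)$ satisfy Assumption \ref{generic} and have scattering data $\{r,\{\zeta_n,C_n\}_{n\in\mathcal N}\}$. Fix $\xi=y/t$. Let $u^r$ and $c_+^r$ be the $\mathcal N(\Lambda)$-soliton (\ref{ur}) with data $\tilde{\mathcal D}=\{0,\{\zeta_n,C_nT(\zeta_n)^2\}_{n\in\Lambda}\}$, where $T$ is given by (\ref{T}). Then the following holds as $t\to\infty$.

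1. If $\xi\in(-\infty,-1/4)\cup(2,\infty)$, then
\begin{align*}
u(x(y,t),t)&=u^r(y,t)+\cO(t^{-1}),\\
x(y,t)&=y-2\ln|T(i)|+c_+^r(y,t)+\cO(t^{-1}).
\end{align*}

2. If $\xi\in(-1/4,2)$, then
\begin{align*}
u(x(y,t),t)&=u^r(y,t)+f_{11}t^{-1/2}+\cO(t^{-3/4}),\\
x(y,t)&=y-2\ln|T(i)|+c_+^r(y,t)+f_{12}t^{-1/2}+\cO(t^{-3/4}).
\end{align*}
The coefficients $f_{11}$ and $f_{12}$ are bounded, and are given by (\ref{beta}), (\ref{Aj}), (\ref{E}) and (\ref{f}).
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{main} has the same regions and the same soliton term as Theorem 1 in the arXiv version of \cite{YF}, and its error terms are at least as small. It departs from the printed formulas in three places.

(i) There the shift in $x$ is $+2\ln T(i)$ in part 1 and $-2\ln T(i)$ in part 2. The minus sign is correct in both. For example, if $a$ has no zeros and $\xi<-1/4$, then $T=a$ in $\C^+$ and $2\ln T(i)=-c$, whereas $x\ge y$.

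(ii) The printed $f_{11}$ and $f_{12}$ lack the factor $|2\theta''(\xi_j)|^{-1/2}$ in (\ref{Aj}), which already occurs in the linear stationary phase formula. They also combine the matrix entries differently from (\ref{f}), which is the linearization of (\ref{rec}). The expansions determine these coefficients up to $\cO(t^{-1/4})$, so (\ref{f}) should replace them.

(iii) We take $\Delta$ disjoint from $\Lambda$, so that $T(\zeta_n)\ne0$ for $n\in\Lambda$. For fixed $\xi$ and small $\delta_0$, our sets and our $T^2$ coincide with those of \cite{YF}.
\end{remark}

\end{document}
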